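\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb H}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\LL}{\mathcal L}
\newcommand{\cc}{\mathbf c}
\newcommand{\one}{\mathbf 1}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Simultaneous restricted invertibility in infinite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

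\begin{document}

\begin{abstract}
Casazza and Pfander proved that an $\ell_1$-localized Bessel sequence with bound $B$ and norms at least $u$ contains a Riesz sequence of relative density $(1-\epsilon)u^2/B$. We show that the same density can be reached by one subset which serves two different Bessel sequences, under a weaker localization hypothesis. The best lower Riesz bound is then $e^{-\Theta(1/\epsilon)}u^2$. For $m\ge2$ sequences we reach the density $(1-\epsilon)u^2/((m-1)B)$, and the factor $m-1$ is optimal whenever it is a prime power. Localization cannot be dropped, even for one of two sequences. The results apply to Gabor systems with arbitrary square integrable windows.
\end{abstract}

\maketitle

\section{Introduction}

Restricted invertibility goes back to a 1987 paper of Bourgain and Tzafriri \cite{BT}. After the refinements of Vershynin \cite{V} and of Spielman and Srivastava \cite{SS}, their theorem reads as follows.

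\begin{theorem}[\bf Restricted Invertibility Theorem]\label{thm:BT}
Let $0<\epsilon<1$ and let $T:\ell_2^n\to\ell_2^n$ satisfy $\|Te_i\|=1$ for all $i$. There is a set $J\subseteq\{1,\dots,n\}$ with

\smallskip
\noindent (1) \quad $|J|\ge\lfloor(1-\epsilon)n/\|T\|^2\rfloor$,

\smallskip
\noindent (2) \quad $\|\sum_{j\in J}b_jTe_j\|^2\ge(1-\sqrt{1-\epsilon})^2\sum_{j\in J}|b_j|^2$ for all scalars $b_j$.
\end{theorem}

Casazza and Pfander \cite{CP} carried this to infinite dimensions, with density in place of cardinality. Their main theorem extracts from an $\ell_1$-localized Bessel sequence, with bound $B$ and norms at least $u$, a Riesz sequence of uniform relative density $(1-\epsilon)u^2/B$. Recently Bownik and van Velthoven \cite{BV} used the solution of the Kadison--Singer problem \cite{MSS} to construct Riesz sequences near the critical density in reproducing kernel Hilbert spaces. Their results include Gabor systems with arbitrary windows.

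All of these results concern one system. Here we ask for one subset which works for several systems at once. Applying the theorem of \cite{CP} twice squares the proportion $u^2/B$. Better results are the joint restricted invertibility theorem of Ravichandran and Srivastava \cite{RS} and the selector theorems of Bownik \cite{Bo} for several Bessel sequences. Chen and Liu \cite{CL} treat one system with prescribed cardinalities in groups. These theorems need no localization, but they do not reach the optimal proportion.

We prove that a second system costs no density at all, and that $m\ge2$ systems cost a factor of $m-1$. To our knowledge this is new also in finite dimensions. The case of two systems strengthens the conclusion of \cite{CP} for a single system too. For instance, $\lceil B/u^2\rceil$ disjoint Riesz subsequences together reach relative density $1-\epsilon$. We also disprove three natural extensions: the factor $m-1$ cannot be improved in general, the lower Riesz bound for two systems is not polynomial in $\epsilon$, and localization cannot be omitted.

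If one asks only for linear independence in finite dimensions, these thresholds are known. For two systems they come from Edmonds' matroid intersection theorem \cite{E}. The factor $m-1$ appears in F\"uredi's work on hypergraph matchings \cite{Fu}, and for matroids it was obtained by iterative rounding by Lau, Ravi and Singh \cite{LRS}. Those arguments give no lower Riesz bound. For $m=2$ we get one from an inequality of Anari and Oveis Gharan \cite{AO} (see also \cite{SV}). For $m\ge3$ we develop a quantitative form of the rounding in \cite{LRS}. It uses a determinantal relaxation of the type studied in \cite{NS,MNST}. Passing through a uniformly minimal subsystem of large volume follows Naor and Youssef \cite{NY}. The decomposition into boxes comes from \cite{CP}, and a final thinning by Kadison--Singer methods is also used in \cite{BV}.

Section 2 fixes the notation and states the results. Section 3 compares our localization hypothesis with that of \cite{CP} and gives the examples. The main theorem is proved in Section 4 and applied to Gabor systems in Section 5. Two lemmas are deferred to the appendix.

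\section{Notation and statement of results}

A family $\{f_i\}_{i\in I}$ in a Hilbert space $\HH$ is a {\bf Bessel sequence} with bound $B$ if $\sum_if_if_i^*\preceq B\,\Id$. Here $ff^*$ is the operator $h\mapsto\langle h,f\rangle f$. It is a {\bf Riesz sequence} with lower bound $A>0$ if, in addition, $\|\sum b_if_i\|^2\ge A\sum|b_i|^2$ for all $b\in\ell_2(I)$.

Throughout, $I$ is countable and $G=\Z^d\times H$, where $d\ge1$ and $H$ is a finite Abelian group. For $k\in G$ let $\|k\|_\infty$ be the maximum norm of its $\Z^d$ component, and let $B_R(k)=\{g:\|g-k\|_\infty\le R\}$.

\begin{definition}[\cite{BCHL,CP}]
For $a:I\to G$ and $J\subseteq I$ put
\[
D^-(a;J)=\liminf_{R\to\infty}\inf_{k\in G}\frac{|a^{-1}(B_R(k))\cap J|}{|B_R(0)|},
\]
and define $D^+(a;J)$ in the same way with $\limsup$ and $\sup$. If the two agree, $J$ has {\bf uniform density} $D(a;J)$. We omit $a$ when it is the identity.
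\end{definition}

We always assume $0<D^-(a;I)\le D^+(a;I)<\infty$. In particular $\nu=\sup_k|a^{-1}(k)|$ is finite.

\begin{definition}\label{def:weak}
A Bessel sequence $\{f_i\}_{i\in I}$ is {\bf weakly localized} if
\[
\lim_{R\to\infty}\ \sup_{i\in I}\sum_{j:\,\|a(i)-a(j)\|_\infty>R}|\langle f_i,f_j\rangle|^2=0.
\]
For $0<\kappa\le1$, it is {\bf $\kappa$-weakly localized} if $\{Vf_i\}_{i\in I}$ is weakly localized for some linear map $V$ into a Hilbert space with $\kappa\|f\|^2\le\|Vf\|^2\le\|f\|^2$ for all $f$.
\end{definition}

This is a discrete form of the homogeneous approximation property used in \cite{BV}. Every system covered by the main theorem of \cite{CP} satisfies it, with $\kappa$ equal to the ratio of Riesz bounds which appears there (Proposition \ref{prop:loc}). We write $m_*=\max\{1,m-1\}$, so that $m_*=1$ for one or two systems.

\begin{theorem}\label{thm:main}
For $m\in\N$ and $0<\epsilon<1$ there is $\cc_m(\epsilon)>0$ with the following property. For $l=1,\dots,m$, let $\{f_i^l\}_{i\in I}\subseteq\HH_l$ be a $\kappa_l$-weakly localized Bessel sequence with bound $B_l$ and $\|f_i^l\|\ge u_l>0$. Then there is a set $J\subseteq I$ of uniform density with

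\smallskip
\noindent (1) \quad $\displaystyle\frac{D(a;J)}{D^-(a;I)}\ge\frac{1-\epsilon}{m_*}\,\min_l\frac{u_l^2}{B_l}$,

\smallskip
\noindent (2) \quad for every $l$ and all $b\in\ell_2(J)$,
\[
\Big\|\sum_{j\in J}b_jf_j^l\Big\|^2\ge\cc_m(\epsilon)\,\kappa_l\,u_l^2\sum_{j\in J}|b_j|^2.
\]
With an absolute constant $C$, one may take
\[
\cc_1(\epsilon)=\frac{\epsilon^2}{100},\qquad
\cc_2(\epsilon)=\frac{\epsilon^2}{500}\,e^{-2/\epsilon},\qquad
\cc_m(\epsilon)=e^{-C(m/\epsilon)^{17}}\quad(m\ge3).
\]
\end{theorem}

The case $m=1$ is the theorem of \cite{CP} under a weaker hypothesis, with a bound of the same order as in Theorem \ref{thm:BT}. Our main contribution is the case $m\ge2$. For operators it takes the following form.

\begin{theorem}[\bf Simultaneous Restricted Invertibility Theorem]\label{thm:op}
Let $T_1,\dots,T_m$ be bounded operators on $\ell_2(G)$ with $\|T_le_i\|=1$ and $|\langle T_le_i,e_k\rangle|\le r(i-k)$ for some $r\in\ell_2(G)$. For $0<\epsilon<1$ there is $J\subseteq G$ of uniform density with

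\smallskip
\noindent (1) \quad $D(J)\ge(1-\epsilon)/(m_*\max_l\|T_l\|^2)$,

\smallskip
\noindent (2) \quad $\|T_lb\|^2\ge\cc_m(\epsilon)\|b\|^2$ for every $l$ and all $b\in\ell_2(J)$.
\end{theorem}

Applied to block diagonal operators with identical blocks, this gives the same statement on $\ell_2^n$, with $|J|/n$ in place of $D(J)$ and with no localization hypothesis.

A repeated orthonormal basis shows that the density in Theorem \ref{thm:main} is optimal for $m\le2$. The next theorem describes its other limits.

\begin{theorem}\label{thm:sharp}
The following hold already for $I=G=\Z$ and $a=\mathrm{id}$.

\smallskip
\noindent (1) If $m-1$ is a prime power, then $m_*$ cannot be replaced by a smaller number in Theorem \ref{thm:main}, whatever the lower Riesz bound.

\smallskip
\noindent (2) Every admissible function $\cc_2$ satisfies $\cc_2(\epsilon)\le4\cdot3^{-1/(4\epsilon)}$.

\smallskip
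\noindent (3) For $m=2$ and small $\epsilon$, Theorem \ref{thm:main} fails, whatever the lower Riesz bound, if only one of the two sequences is assumed to be localized.
\end{theorem}

Thus the best $\cc_2(\epsilon)$ is $e^{-\Theta(1/\epsilon)}$. We have not determined the constant in this exponent, the correct order of $\cc_m$ for $m\ge3$, or the exact density when $m-1\geq 6$ is not a prime power.

The case $m=2$ has the following consequences for one system.

\begin{corollary}\label{cor:one}
Let $\{f_i\}_{i\in I}$ be a weakly localized Bessel sequence with bound $B$ and $\|f_i\|\ge u>0$, and let $0<\epsilon<1$.

\smallskip
\noindent (1) For every $n\in\N$ there are disjoint sets $J_1,\dots,J_n\subseteq I$, each indexing a Riesz sequence with lower bound $\cc_2(\epsilon)u^2$, whose union has uniform density at least $(1-\epsilon)\min\{1,nu^2/B\}D^-(a;I)$.

\smallskip
\noindent (2) If also $\|f_i\|^2\le B-u^2$ for all $i$, then a set of uniform density at least $(1-\epsilon)(u^2/B)D^-(a;I)$ indexes a Riesz sequence with bounds $\cc_2(\epsilon)u^2$ and $B-\cc_2(\epsilon)u^2$.
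\end{corollary}

For $\lambda=(x,\omega)\in\R^{2d}$ let $\pi(\lambda)\varphi(t)=e^{2\pi i\omega\cdot t}\varphi(t-x)$, and let $(\varphi,\Lambda)=\{\pi(\lambda)\varphi\}_{\lambda\in\Lambda}$ be the {\bf Gabor system} with window $\varphi$. Densities of subsets of $\R^{2d}$ are Beurling densities.

\begin{theorem}\label{thm:gabor}
Let $\varphi_1,\dots,\varphi_m\in L^2(\R^d)$ be nonzero, and let $(\varphi_l,\Lambda)$ have Bessel bound $B_l$. For $0<\epsilon<1$ there is $\Lambda'\subseteq\Lambda$ of uniform density such that

\smallskip
\noindent (1) \quad $D(\Lambda')\ge(1-\epsilon)\,m_*^{-1}D^-(\Lambda)\min_l\|\varphi_l\|^2/B_l$,

\smallskip
\noindent (2) \quad each $(\varphi_l,\Lambda')$ is a Riesz sequence with lower bound $\cc_m(\epsilon)\|\varphi_l\|^2$.
\end{theorem}

\section{Weak localization and restricted invertibility}

Let $\G=\{g_k\}_{k\in G}$ be a frame. As in \cite{CP}, $(\F,a,\G)$ is {\bf $\ell_p$-localized} if $|\langle f_i,g_k\rangle|\le r(a(i)-k)$ for some $r\in\ell_p(G)$. The frame $\G$ is {\bf $\ell_p$-self-localized} if $(\G,\mathrm{id},\G)$ is $\ell_p$-localized. The two cases of the main theorem of \cite{CP} are contained in the two parts of the next proposition.

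\begin{proposition}\label{prop:loc}
Let $\F=\{f_i\}_{i\in I}$ be a Bessel sequence and $\G$ a frame with bounds $A_\G,B_\G$.

\smallskip
\noindent (A) If $(\F,a,\G)$ is $\ell_2$-localized, then $\F$ is $(A_\G/B_\G)$-weakly localized.

\smallskip
\noindent (B) If $(\F,a,\G)$ is $\ell_1$-localized and the dual frame $\{\tilde g_k\}$ is $\ell_1$-self-localized, then $\F$ is weakly localized.
\end{proposition}

\begin{proof}
(A) Let $Vf=B_\G^{-1/2}\{\langle f,g_k\rangle\}_k$. Then $|Vf_i(k)|\le r(a(i)-k)$ for some $r\in\ell_2(G)$, and $\{Vf_i\}$ inherits the Bessel bound $B$ of $\F$. Put $r_\rho^2=\sum_{\|k\|_\infty>\rho}r(k)^2$. Split $Vf_i$ into its restriction to $B_\rho(a(i))$ and a remainder of norm at most $r_\rho$. Use Cauchy--Schwarz for the first part and the Bessel bound for the second. For $R>\rho$ this gives
\[
\sum_{j:\,\|a(i)-a(j)\|_\infty>R}|\langle Vf_i,Vf_j\rangle|^2\le2\|r\|^2\,\nu\,|B_\rho(0)|\,r_{R-\rho}^2+2Br_\rho^2.
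\]
Let $R\to\infty$ and then $\rho\to\infty$.

(B) Expanding $f_i=\sum_k\langle f_i,g_k\rangle\tilde g_k$ gives $|\langle f_i,f_j\rangle|\le r'(a(i)-a(j))$, where $r'$ is a convolution of three $\ell_1$ sequences. The sum in Definition \ref{def:weak} is therefore at most $\nu\sum_{\|k\|_\infty>R}r'(k)^2$, which tends to $0$.
\end{proof}

Theorem \ref{thm:op} follows from Theorem \ref{thm:main} and part (A), with $\G$ the standard basis.

\begin{proof}[Proof of Corollary \ref{cor:one} from Theorem \ref{thm:main}]
(1) On $I\times\{1,\dots,n\}$ use the map $(i,c)\mapsto a(i)$, whose lower density is $nD^-(a;I)$. Consider the two weakly localized systems $f_i\otimes e_c\in\HH\otimes\ell_2^n$ and $e_i\in\ell_2(I)$. Their Bessel bounds are $B$ and $n$. Let $J$ be given by Theorem \ref{thm:main} and put $J_c=\{i:(i,c)\in J\}$. The first system gives the Riesz bounds, and the second forces the sets $J_c$ to be disjoint.

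(2) Let $M$ be the Gram matrix of $\{f_i\}$. As second system take one with Gram matrix $B\,\Id-M$. It is weakly localized, with Bessel bound $B$ and norms at least $u$. Its lower Riesz bound on $J$ gives the upper bound for $\{f_j\}_{j\in J}$.
\end{proof}

The next three examples prove Theorem \ref{thm:sharp}. In the first two we describe finite systems. We then take orthogonal copies of them, indexed by consecutive intervals of $\Z$. The resulting sequences are $\ell_1$-localized with respect to orthonormal bases.

\begin{example}[The factor $m-1$]
We use the standard extremal configuration for hypergraph matchings. Let $q=m-1$ be a prime power. The affine plane $\mathbb F_q^2$ has $m$ classes of parallel lines. Assign orthonormal vectors to the lines, and let $f_i^l$ be the vector of the line of class $l$ through the point $i$. Each system has unit norms and Bessel bound $B=q$. Any two points lie on a line, so a common Riesz subsequence contains at most one point of each copy. Its upper density is at most $q^{-2}=1/((m-1)B)$.

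For general $m$, use the largest prime $q\le m-1$ and repeat some systems. This shows that the factor $m-1$ is asymptotically optimal as $m\to\infty$.
\end{example}

\begin{example}[The exponential bound]
Let $e_0,\dots,e_n$ be orthonormal. The first system consists of $e_0$ and, for each $0\le k<n$, a group containing two copies of each of
\[
v_k^\pm=\tfrac{\sqrt3}2\,e_k\pm\tfrac12\,e_{k+1}.
\]
These are $4n+1$ unit vectors with frame operator
\[
e_0e_0^*+\sum_{k<n}(3e_ke_k^*+e_{k+1}e_{k+1}^*)\preceq4\,\Id.
\]
The second system assigns $n+1$ orthonormal vectors to the $n$ groups and to the index of $e_0$. It also has Bessel bound $4$.

Suppose $\epsilon<1/(4n+1)$. A set of density at least $(1-\epsilon)/4$ has more than $n$ points in some copy. If it is a Riesz sequence for the second system, it contains $e_0$ and one vector from each group of that copy. Since $e_k=\frac2{\sqrt3}v_k^\pm\mp\frac1{\sqrt3}e_{k+1}$, the vector $e_0$ is within $3^{-n/2}$ of the span of the other selected vectors. Hence $\cc_2(\epsilon)\le3^{-n}$. The largest admissible $n$ is at least $\frac1{4\epsilon}-\frac54$, and $3^{5/4}<4$.
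\end{example}

\begin{example}[Localization is needed]
Let $N_k=17^k$. There is an absolute $0<\epsilon_0<1/17$ such that for all large $k$, say $k\ge k_0$, there is an orthogonal decomposition $\R^{N_k}=W_k\oplus Z_k\oplus Y_k$, with dimensions $N_{k-1}$, $4N_{k-1}$, $12N_{k-1}$, satisfying
\begin{equation}\label{eq:rip}
\|P_{W_k}y\|^2\le\tfrac2{17}\|y\|^2\le\|P_{Z_k}y\|^2\qquad\text{if }|\operatorname{supp}y|\le\epsilon_0N_k,
\end{equation}
and
\begin{equation}\label{eq:diag}
\|P_{W_k}e_j\|^2\ge\tfrac1{17}-\tfrac{\epsilon_0}4,\qquad\|P_{Y_k}e_j\|^2\ge\tfrac{12}{17}-\tfrac{\epsilon_0}4\qquad\text{for all }j.
\end{equation}
Indeed, choose the decomposition uniformly at random. For a fixed unit vector $y\in\R^N$ and a random projection $P$ of rank $\rho N$, concentration on the sphere gives $|\|Py\|-\sqrt\rho|\le t$ with probability at least $1-Ce^{-ct^2N}$. The unit vectors with at most $\epsilon_0N$ nonzero coordinates have a $\frac1{100}$-net of size $\exp(O(\epsilon_0\log(1/\epsilon_0))N)$. Union bounds give \eqref{eq:rip} and \eqref{eq:diag}.

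Put $X_k=\frac{\sqrt3}2P_{W_k}+P_{Y_k}$, and let $U_k$ be an isometry of $\R^{N_k}$ onto $W_{k+1}$. In $\bigoplus_{k\ge k_0}\R^{N_k}$, or its complexification, define
\[
f_{k,j,\pm}=X_ke_j\pm\tfrac12U_ke_j,\qquad k\ge k_0,\quad 1\le j\le N_k.
\]
The frame operator is $2\sum_k(X_k^2+\frac14P_{W_{k+1}})\preceq2\,\Id$. By \eqref{eq:diag}, $\|f_{k,j,\pm}\|^2\ge1-\epsilon_0/2$. The second system assigns the same vector $e'_{k,j}$ of an orthonormal family to both indices $(k,j,\pm)$. Enumerate the indices lexicographically by $\N$, and use an orthogonal second copy of both systems for the remaining integers. The second system is $\ell_1$-localized and has Bessel bound $2$.

Suppose that $J$ indexes a Riesz sequence in both systems and that $D^-(J)>(1-\epsilon_0)/2$. Then $J$ contains at most one index of each pair. Let $T_k$ be the set of $j$ for which it contains one, and let $\sigma_k(j)$ be its sign. For all large $k$, say $k\ge k_1$, we have $|T_k^c|\le\epsilon_0N_k<\dim Z_k$. So there is a nonzero $b_{k_1}\in Z_{k_1}$ supported on $T_{k_1}$.

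Given $b_k$ supported on $T_k$, put $w=-3^{-1/2}U_k(\sigma_kb_k)\in W_{k+1}$. Let $R$ be the restriction to $T_{k+1}^c$. By \eqref{eq:rip}, $\|Rw\|^2\le\frac2{17}\|w\|^2$ and $RP_{Z_{k+1}}R^*\succeq\frac2{17}\Id$. Hence there is $z\in Z_{k+1}$ with $Rz=-Rw$ and $\|z\|\le\|w\|$. The vector $b_{k+1}=w+z$ is supported on $T_{k+1}$, and
\[
\|b_{k+1}\|^2\le\tfrac23\|b_k\|^2,\qquad X_{k+1}b_{k+1}=-\tfrac12U_k(\sigma_kb_k).
\]
Since $X_{k_1}b_{k_1}=0$, we have found a nonzero square summable sequence with $\sum_{k,j}b_k(j)f_{k,j,\sigma_k(j)}=0$, a contradiction. Thus every common Riesz subsequence has lower density at most $(1-\epsilon_0)/2$. For $\epsilon\le\epsilon_0/2$, Theorem \ref{thm:main}(1) would require at least $(1-\epsilon_0/2)^2/2$, which is larger.
\end{example}

\section{Proof of Theorem \ref{thm:main}}

We first prove a finite dimensional statement with uniform minimality in place of a Riesz bound.

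\begin{theorem}\label{thm:finite}
Let $0<\eta<1$ and $0<\alpha\le1$. For $l=1,\dots,m$, let $\{v_i^l\}_{i\in E}$ be a finite family of unit vectors with Bessel bound $1/\alpha$. There is $S\subseteq E$ such that

\smallskip
\noindent (1) \quad $|S|\ge(1-\eta)\alpha|E|/m_*$,

\smallskip
\noindent (2) \quad $\operatorname{dist}(v_i^l,\operatorname{span}\{v_j^l:j\in S\setminus\{i\}\})^2\ge1/\lambda$ for all $i\in S$ and all $l$.

\smallskip
\noindent Here $\lambda=1/\eta$ for $m=1$, $\lambda=e^{2/\eta}$ for $m=2$, and $\lambda=e^{C(m/\eta)^{17}}$ for $m\ge3$.
\end{theorem}

For $m$ families indexed by $E$ and $S\subseteq E$, let $\Delta(S)$ be the product of their $m$ Gram determinants on $S$, with $\Delta(\emptyset)=1$. For $\beta>0$ put
\[
\Omega(\beta)=\max_{S\subseteq E}\big(\beta|S|+\log\Delta(S)\big).
\]
Suppose the vectors have norm one, and let $S$ be a maximizer. For $i\in S$ we have $\Delta(S)/\Delta(S\setminus\{i\})\ge e^{-\beta}$. This ratio is the product of the $m$ squared distances in (2), each of which is at most one. Since also $\Delta(S)\le1$,
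\begin{equation}\label{eq:max}
S\text{ satisfies (2) with }\lambda=e^\beta,\qquad\text{and}\qquad|S|\ge\Omega(\beta)/\beta.
\end{equation}

\begin{lemma}\label{lem:jensen}
If finitely many unit vectors $v_i$ have Bessel bound $1/\alpha$, then for all $y_i>0$,
\[
\log\det\Big(\Id+\alpha\sum_iy_iv_iv_i^*\Big)\ge\alpha\sum_i\log y_i.
\]
\end{lemma}

\begin{proof}
Let $\xi$ be a unit eigenvector of the matrix. The numbers $p_i=\alpha|\langle v_i,\xi\rangle|^2$ have sum at most one. By concavity, the logarithm of the eigenvalue satisfies $\log(1+\sum p_iy_i)\ge\sum p_i\log y_i$. Sum over an orthonormal eigenbasis.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite} for $m\le2$}

For $m=1$ take $e^\beta=1/\eta$, and let $P$ project onto the span of a maximizer $S$. Adding an index does not increase the maximum, so $\|Pv_i\|^2\ge1-\eta$ for every $i\in E$. Hence $(1-\eta)|E|\le\sum_i\|Pv_i\|^2\le|S|/\alpha$.

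For $m=2$, recall that a real polynomial is {\bf real stable} if it does not vanish when all variables lie in the open upper half plane. An example is $\det(M+\sum z_iA_i)$ with $M$ Hermitian and $A_i\succeq0$, unless it vanishes identically \cite{BB}. By \cite[Theorem 1.1]{AO}, if $p=\sum_Sp_Sy^S$ and $q=\sum_Sq_Sz^S$ are multiaffine and real stable with nonnegative coefficients, then for all $x\in(0,1]^E$,
\[
\sum_Sp_Sq_S\ge\prod_i(x_i/e)^{x_i}\cdot\inf_{y>0}\frac{p(y)}{\prod_iy_i^{x_i}}\cdot\inf_{z>0}\frac{q(z)}{\prod_iz_i^{x_i}}.
\]
Apply this with $x=\alpha\one$ and
\[
p(y)=\det\Big(\Id+\alpha\sum y_iv_i^1(v_i^1)^*\Big),\qquad q(z)=\det\Big(\Id+e^\beta\sum z_iv_i^2(v_i^2)^*\Big).
\]
Put $k=\alpha|E|$. By Lemma \ref{lem:jensen} the two infima are at least $1$ and $(e^\beta/\alpha)^k$. The Cauchy--Binet formula gives
\[
\sum_S\alpha^{|S|}e^{\beta|S|}\Delta(S)\ge e^{(\beta-1)k}.
\]
Since $\sum_S\alpha^{|S|}\le e^k$, we get $\Omega(\beta)\ge(\beta-2)k$. Take $\beta=2/\eta$ in \eqref{eq:max}. \qed

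\subsection{Proof of Theorem \ref{thm:finite} for $m\ge3$}

Let $\F=\{f_i\}_{i\in E}$ be linearly independent vectors of norm at most one in a finite dimensional space. For $x\in[0,1]^E$ and $0\prec A\preceq\Id$ define
\[
\LL_\F(x,A)=\sum_ix_i\log\langle Af_i,f_i\rangle+\tr(A-\Id-\log A),
\]
\[
\psi_\F(x)=\inf_{0\prec A\preceq\Id}\LL_\F(x,A),\qquad\tilde\psi_\F(x)=\psi_\F(x)-\sum_ix_i\|f_i\|^2.
\]
Both $\psi_\F$ and $\tilde\psi_\F$ are upper semicontinuous and nonincreasing in each $x_i$, and they vanish at $0$. They do not change when an index with $x_i=0$ is deleted. We write $\chi(s)=s\log s-s$, which is nonpositive and decreasing on $[0,1]$.

For $T\succeq\Id$ we have $\log\det T=\min_{0\prec A\preceq\Id}\tr(AT-\Id-\log A)$, with the minimum at $A=T^{-1}$. Put
\[
T(t)=\Id+\sum_ie^{t_i}f_if_i^*,\qquad F(t)=\log\det T(t)\qquad(t\in\R^E).
\]
Interchanging the infima over $A$ and $t$, and minimizing over each $t_i$, gives
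\begin{equation}\label{eq:legendre}
\psi_\F(x)=\inf_{t\in\R^E}\big(F(t)-x\cdot t\big)+\sum_i\chi(x_i),\qquad x\in(0,1]^E.
\end{equation}

The function $e^{F}$ is a linear combination of all the exponentials $\exp(\sum_{i\in S}t_i)$, $S\subseteq E$, with positive coefficients. So $\nabla^2F\succ0$, and for $x\in(0,1)^E$ the infimum is attained at the unique $t$ with $\nabla F(t)=x$. Put $g_i=e^{t_i/2}T(t)^{-1/2}f_i$. These vectors have Bessel bound $1$, and differentiation gives $\|g_i\|^2=x_i$. Moreover $\psi_\F$ is smooth on $(0,1)^E$, with
\begin{equation}\label{eq:hess}
\nabla^2\psi_\F(x)=\diag(1/x_i)-\Sigma^{-1},\qquad
\Sigma=\nabla^2F(t)=\diag(x_i)-\big(|\langle g_i,g_j\rangle|^2\big)_{i,j}.
\end{equation}

For $e\in E$, let $\F/e=\{f_i'\}_{i\ne e}$ consist of the projections of the $f_i$ onto $f_e^\perp$, regarded as vectors in that space. The next lemma says that selecting $e$ requires the removal of weight at most $1-x_e$ from the other indices.

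\begin{lemma}\label{lem:contract}
Let $x\in[0,1]^E$ and $e\in E$, and let $\mathcal X$ be the set of $x'\in\R^{E\setminus\{e\}}$ with $0\le x_i'\le x_i$ and $\sum_{i\ne e}(x_i-x_i')\le1-x_e$. Some $x'\in\mathcal X$ satisfies
\[
\tilde\psi_\F(x)\le x_e\log\|f_e\|^2+\tilde\psi_{\F/e}(x').
\]
\end{lemma}

\begin{proof}
Write $f_i=f_i'+\gamma_if_e/\|f_e\|$. Fix $0\prec A'\preceq\Id$ on $f_e^\perp$, and put $s_i=\langle A'f_i',f_i'\rangle\in(0,1]$. Obtain $x'\in\mathcal X$ by removing as much weight as is allowed, starting with the smallest $s_i$. Then there is $s\in(0,1]$ such that $x_i'=0$ if $s_i<s$ and $x_i'=x_i$ if $s_i>s$. Moreover, either the removed weight is $1-x_e$, or all weight is removed and we take $s=1$. In both cases
\[
\sum_{i\ne e}x_i\log\max\{s_i,s\}=\sum_{i\ne e}x_i'\log s_i+(1-x_e)\log s.
\]
Extend $A'$ to $A$ by $Af_e=sf_e$. Then
\[
\langle Af_i,f_i\rangle=s_i+s|\gamma_i|^2\le\max\{s_i,s\}(1+|\gamma_i|^2).
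\]
In the resulting bound for $\LL_\F(x,A)$, the coefficient of $\log s$ is $x_e+(1-x_e)-1=0$. Since $s-1\le0$, we obtain
\begin{equation}\label{eq:contract}
\psi_\F(x)\le x_e\log\|f_e\|^2+\sum_{i\ne e}x_i|\gamma_i|^2+\max_{x'\in\mathcal X}\LL_{\F/e}(x',A').
\end{equation}

Given two admissible operators $A_0,A_1$, consider
\[
A_\theta=A_0^{1/2}\big(A_0^{-1/2}A_1A_0^{-1/2}\big)^\theta A_0^{1/2},\qquad0\le\theta\le1.
\]
For $f\ne0$, $\langle A_\theta f,f\rangle$ is a positive combination of exponentials in $\theta$, so its logarithm is convex. Hence $A_\theta\preceq\Id$ and $\tr A_\theta$ is convex, while $\log\det A_\theta$ is affine. Therefore, for all $x'$,
\[
\LL_{\F/e}(x',A_\theta)\le(1-\theta)\LL_{\F/e}(x',A_0)+\theta\LL_{\F/e}(x',A_1).
\]
Also $\LL_{\F/e}$ is affine in $x'$, and $\mathcal X$ is compact and convex. These are the hypotheses of Fan's minimax theorem \cite{Fan}, which gives $\inf_{A'}\max_{x'}\LL_{\F/e}=\max_{x'}\inf_{A'}\LL_{\F/e}$. So \eqref{eq:contract} holds with $\psi_{\F/e}(x')$ as its last term, for some $x'\in\mathcal X$. To finish, use $|\gamma_i|^2=\|f_i\|^2-\|f_i'\|^2$ and $x'\le x$.
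\end{proof}

Put $\delta=\eta/3$ and $\tau=(1-\delta)/(m-1)$, and let $K=K(m,\delta)$ be the constant of Lemma \ref{lem:count}.

\begin{proposition}\label{prop:round}
Let $\F^1,\dots,\F^m$ be linearly independent families indexed by $E$, with norms at most one. For every $x\in[0,1]^E$,
\[
\Psi(x):=\frac{\beta}{m-1+\delta}\sum_ix_i+\frac1\tau\sum_l\tilde\psi_{\F^l}(x)+\frac{mK}\tau\sum_i\chi(x_i)\ \le\ \Omega(\beta).
\]
\end{proposition}

\begin{proof}
We use induction on $n=|E|$. For $n=0$ both sides vanish. By semicontinuity we may assume that $x$ maximizes $\Psi$. If some $x_i=0$, delete $i$ and use the induction hypothesis.

Suppose next that $0<x_i<\tau$ for all $i$. Let $\Sigma_l$ be the matrix in \eqref{eq:hess} for $\F^l$, and let $\U_l\subseteq\R^E$ be the subspace given for it by Lemma \ref{lem:count}. Each $\U_l$ has dimension at most $n/m$. If equality holds for all $l$, then they all contain $\one$. In either case they do not span $\R^E$, so some $h\ne0$ is orthogonal to all of them. Put $Q=\sum_ih_i^2/x_i$. For every $\phi\in\R^E$, Cauchy--Schwarz and Lemma \ref{lem:count} give
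\[
(h\cdot\phi)^2\le Q\min_{\upsilon\in\U_l}\sum_ix_i(\phi_i-\upsilon_i)^2\le KQ\,(\phi\cdot\Sigma_l\phi).
\]
With $\phi=\Sigma_l^{-1}h$ this yields $h\cdot\Sigma_l^{-1}h\le KQ$. By \eqref{eq:hess}, the second derivative of $\Psi$ in the direction $h$ is at least
\[
\frac m\tau(Q-KQ)+\frac{mK}\tau Q>0.
\]
This is impossible at an interior maximum.

In the remaining case $x_e\ge\tau$ for some $e$. Apply Lemma \ref{lem:contract} to each family, and let $x''$ be the coordinatewise minimum of the $m$ resulting vectors. Then
\[
\sum_{i\in E}x_i-\sum_{i\ne e}x_i''\le x_e+m(1-x_e)\le m-1+\delta.
\]
Let $\Psi',\Omega',\Delta'$ refer to the families $\F^l/e$. By the monotonicity of $\tilde\psi$ and $\chi$,
\[
\Psi(x)\le\beta+\frac{x_e}\tau\sum_l\log\|f_e^l\|^2+\Psi'(x'')\le\beta+\sum_l\log\|f_e^l\|^2+\Omega'(\beta).
\]
The second step uses $x_e\ge\tau$, $\|f_e^l\|\le1$ and the induction hypothesis. The last expression is at most $\Omega(\beta)$, because $\Delta(S\cup\{e\})=\Delta'(S)\prod_l\|f_e^l\|^2$ for $S\subseteq E\setminus\{e\}$.
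\end{proof}

We return to the unit vectors $v_i^l$. If they are linearly independent, then \eqref{eq:legendre} and Lemma \ref{lem:jensen} give $\tilde\psi(\alpha\one)\ge-2\alpha|E|$ for each family. Hence
\begin{equation}\label{eq:omega}
\Omega(\beta)\ge\alpha|E|\Big(\frac\beta{m-1+\delta}-\frac m\tau\big(2+K+K\log(1/\alpha)\big)\Big).
\end{equation}
In general, replace $v_i^l$ by $\sqrt{1-s}\,v_i^l\oplus\sqrt s\,e_i$. This preserves the norms and the Bessel bound, and letting $s\to0$ gives \eqref{eq:omega} again.

It remains to remove the dependence on $\alpha$. We may assume $\alpha|E|\ge1$, since otherwise $S$ can be a single point, or empty if $E$ is. We claim that there are $E'\subseteq E$ and $\alpha'\ge\delta^2/(64m)$ such that all families have Bessel bound $1/\alpha'$ on $E'$, and $\alpha'|E'|\ge(1-\delta)\alpha|E|$.

This is trivial if $\alpha\ge\delta^2/(32m)$. Otherwise we use the higher rank form of the theorem of \cite{MSS}, due to Cohen, Br\"and\'en \cite{Br} and Bownik; see \cite[Theorem 1.1]{Bo}. It concerns independent, finitely valued random matrices $X_j\succeq0$ with $\sum\mathbb EX_j\preceq\Id$ and $\mathbb E\tr X_j\le\rho$. It states that $\|\sum X_j\|\le(1+\sqrt\rho)^2$ with positive probability.

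Put $n_0=\lfloor\delta^2/(16m\alpha)\rfloor$, and form $\lfloor|E|/n_0\rfloor$ disjoint groups of $n_0$ indices. Choose $i$ uniformly from the $j$th group and set $X_j=n_0\alpha\bigoplus_lv_i^l(v_i^l)^*$. The theorem applies with $\rho=\delta^2/16$. The chosen indices form a set $E'$ with $\alpha'=n_0\alpha(1+\delta/4)^{-2}\ge\delta^2/(64m)$, and
\[
\alpha'|E'|\ge(\alpha|E|-n_0\alpha)(1+\delta/4)^{-2}\ge(1-\delta)\alpha|E|.
\]
This proves the claim.

Now apply \eqref{eq:omega} and \eqref{eq:max} on $E'$, with
\[
\beta=\frac{m-1}\delta\cdot\frac m\tau\Big(2+K+K\log\frac{64m}{\delta^2}\Big).
\]
We obtain $|S|\ge(1-2\delta)\alpha'|E'|/(m-1)\ge(1-\eta)\alpha|E|/(m-1)$. Since $K=O(m^{11}\delta^{-15})$, we have $\beta=O((m/\eta)^{17})$. \qed

\subsection{Passage to infinite dimensions}

Composing $a$ with the projection onto $\Z^d$ multiplies all densities by $|H|$ and does not affect localization. So we assume $G=\Z^d$. Put $\alpha=\min_lu_l^2/B_l$ and $v_i^l=f_i^l/\|f_i^l\|$. These families are $\kappa_l$-weakly localized, with Bessel bound $1/\alpha$.

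Fix $0<\eta<\epsilon$, let $\lambda$ be as in Theorem \ref{thm:finite}, and put $\theta=(\epsilon-\eta)/(m+2)$. Tile $\Z^d$ by cubes $Q$ of large odd side $N$. Then $|a^{-1}(Q)|\ge(1-\theta)D^-(a;I)N^d$ for every $Q$. Property (2) of Theorem \ref{thm:finite} passes to subsets. So there are sets $S_Q\subseteq a^{-1}(Q)$ which have this property and have exactly
\[
s=\big\lceil(1-\eta)(1-\theta)\,\alpha\,D^-(a;I)N^d/m_*\big\rceil
\]
elements. Let $S$ be their union, and let $P_Q$ be the projection of $\ell_2(S)$ onto $\ell_2(S_Q)$.

Fix $l$, write $\kappa=\kappa_l$, and let $V$ be the map from Definition \ref{def:weak}. Let $M$ be the Gram matrix of $\{Vv_i^l\}_{i\in S}$, and put $M_0=\sum_QP_QMP_Q$. The diagonal entries of the inverse of a Gram matrix are the reciprocals of the squared distances from each vector to the span of the others. So the inverse of each block of $M_0$ has trace at most $\lambda s/\kappa$.

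Let $\omega(R)$ be the supremum in Definition \ref{def:weak} for $\{Vv_i^l\}_{i\in I}$. At most $2dRN^{d-1}$ points of $Q$ are within distance $R$ of its complement. Hence
\[
\|(M-M_0)P_Q\|_{HS}^2\le s\,\omega(R)+2dRN^{d-1}\nu/\alpha
\]
for every $R\in\N$. The left side is therefore $o(s)$ as $N\to\infty$, uniformly in $Q$.

Put $t=\theta\kappa/(8\lambda)$, which does not depend on $N$. Since $P_Q$ commutes with $M_0$, the resolvent identity gives, for large $N$,
\[
\tr P_Q(M+t)^{-1}\le\frac{\lambda s}\kappa+t^{-2}\sqrt s\,\|(M-M_0)P_Q\|_{HS}\le\frac{2\lambda s}\kappa.
\]
Apply Lemma \ref{lem:delete} with $p=\lceil\theta s\rceil$. After deleting $p$ indices from each $S_Q$, we are left with a set $J^l$ on which $M$ is bounded below by
\[
\frac{p\kappa}{4\lambda s}-t\ge t.
\]

The intersection of $J^1,\dots,J^m$ has at least $s-mp$ points in each $S_Q$. Let $J$ contain exactly $s-mp$ of them for each $Q$. Then $J$ has uniform density $(s-mp)/N^d$. For large $N$ we have $s-mp\ge(1-(m+1)\theta)s$, and
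\[
(1-\eta)(1-\theta)(1-(m+1)\theta)\ge1-\eta-(m+2)\theta=1-\epsilon.
\]
This proves (1). Since $\|V\|\le1$ and $\|f_j^l\|\ge u_l$, (2) holds with $\cc_m(\epsilon)=\theta/(8\lambda)$.

For $m\ne2$ take $\eta=\epsilon/2$, which gives the stated values. For $m=2$ take $\eta=\epsilon/(1+\epsilon)$. Then $\theta\ge\epsilon^2/8$ and $\lambda=e^2e^{2/\epsilon}$, and $64e^2<500$. \qed

\section{Gabor systems and the proof of Theorem \ref{thm:gabor}}

We may assume $D^-(\Lambda)>0$. A Gabor Bessel sequence with nonzero window has $D^+(\Lambda)<\infty$ \cite{CDH}. Let $a:\Lambda\to\Z^{2d}$ take the integer part of each coordinate. Densities with respect to $a$ are then Beurling densities. By Theorem \ref{thm:main}, it suffices to show that a Gabor system $(\varphi,\Lambda)$ with Bessel bound $B$ is weakly localized.

Let $h$ be a Schwartz function, and put $V_h\varphi(z)=\langle\varphi,\pi(z)h\rangle$. Replacing $\pi(\lambda)\varphi$ by $\pi(\lambda)h$ and using the Bessel bound for the difference, we get
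\[
\sum_{\substack{\mu\in\Lambda\\ \|\lambda-\mu\|_\infty>R}}|\langle\pi(\lambda)\varphi,\pi(\mu)\varphi\rangle|^2
\le2B\|\varphi-h\|^2+2\sum_{\substack{\mu\in\Lambda\\ \|\lambda-\mu\|_\infty>R}}|V_h\varphi(\lambda-\mu)|^2.
\]
By \cite[Theorem 12.2.1]{G}, the suprema of $|V_h\varphi|$ over the cubes $k+[0,1)^{2d}$, $k\in\Z^{2d}$, are square summable. The number of points of $\lambda-\Lambda$ in such a cube is bounded independently of $\lambda$ and $k$. So the last sum tends to $0$ as $R\to\infty$, uniformly in $\lambda$. Since $\|\varphi-h\|$ can be made arbitrarily small, the proof is complete. \qed

\section{Appendix}

The first lemma replaces the counting of tight constraints in \cite{LRS}. It is essential that the dimension bound is exactly $n/m$.

\begin{lemma}\label{lem:count}
Let $m\ge2$ and $0<\delta<1$. Put $\sigma=\delta^2/(13m)$ and $K=9m^4\sigma^{-7}/\delta$. Let $\{g_i\}_{i\in E}$, $|E|=n\geq1$, have Bessel bound $1$, and suppose that $0<x_i=\|g_i\|^2\le(1-\delta)/(m-1)$. For $\phi\in\R^E$ put
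\[
\|\phi\|_x^2=\sum_ix_i\phi_i^2,\qquad\E(\phi)=\|\phi\|_x^2-\sum_{i,j}|\langle g_i,g_j\rangle|^2\phi_i\phi_j.
\]
There is a subspace $\U\subseteq\R^E$ such that

\smallskip
\noindent (1) \quad $\min_{\upsilon\in\U}\|\phi-\upsilon\|_x^2\le K\E(\phi)$ for all $\phi$,

\smallskip
\noindent (2) \quad $\dim\U\le n/m$, and $\one\in\U$ if equality holds.
\end{lemma}

\begin{proof}
Write $|\langle g_i,g_j\rangle|^2=x_ix_j\Gamma_{ij}$. Then $0\le\Gamma_{ij}\le1$ and $\sum_j\Gamma_{ij}x_j\le1$. It follows that
\begin{equation}\label{eq:dir}
\sum_{i<j}x_ix_j\Gamma_{ij}(\phi_i-\phi_j)^2\le\E(\phi)\le\|\phi\|_x^2,
\end{equation}
where the upper bound holds because $\|\phi\|_x^2-\E(\phi)=\|\sum\phi_ig_ig_i^*\|_{HS}^2$.

Join $i\ne j$ by an edge if $x_i$, $x_j$ and $\Gamma_{ij}$ are all at least $\sigma$. This graph has degrees at most $\sigma^{-2}$. Let $E_1$ be the union of its components with at least $m$ vertices, and let $E_2=E\setminus E_1$.

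Choose a maximal family of disjoint connected $m$-element subsets of $E_1$. The rest of $E_1$ splits into connected sets with fewer than $m$ vertices, each adjacent to a chosen set. Attach each of them to one adjacent chosen set. This partitions $E_1$ into connected pieces whose sizes lie between $m$ and $m^2\sigma^{-2}$. Fix a root in each piece, and let $o(i)$ be the root of the piece containing $i$. Each edge has weight at least $\sigma^3$ in \eqref{eq:dir}. Cauchy--Schwarz along paths within the pieces gives
\begin{equation}\label{eq:poinc}
\sum_{i\in E_1}x_i(\phi_i-\phi_{o(i)})^2\le K_1\E(\phi),\qquad K_1=m^4\sigma^{-7}.
\end{equation}
If $E_2$ is empty, let $\U$ consist of the functions which are constant on each piece. Then (1) and (2) hold.

Suppose that $E_2$ is not empty. Write the matrix $(\sqrt{x_ix_j}\,\Gamma_{ij})_{i,j\in E_2}$ as $w_0+w_1$, where $w_0$ keeps the entries with $i,j$ in the same component. The blocks of $w_0$ have size at most $m-1$ and entries at most $(1-\delta)/(m-1)$. So $\|w_0\|\le1-\delta$.

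For every nonzero entry of $w_1$, one of $x_i,x_j,\Gamma_{ij}$ is less than $\sigma$. By $\sum_j\Gamma_{ij}x_j\le1$, each of these three cases contributes at most $\sigma|E_2|$ to $\|w_1\|_{HS}^2=\sum x_ix_j\Gamma_{ij}^2$. Hence at most $12\sigma|E_2|/\delta^2<|E_2|/m$ eigenvalues of $w_1$ exceed $\delta/2$. Consequently $\E(\phi)\ge\frac\delta2\|\phi\|_x^2$ on a subspace $\mathcal V\subseteq\R^{E_2}$ of codimension less than $|E_2|/m$.

Consider the functions $\phi=\phi^1+\phi^2$ for which $\phi^1\in\R^{E_1}$ vanishes at the roots and $\phi^2\in\mathcal V$. They form a subspace of codimension less than $n/m$. For such $\phi$, \eqref{eq:poinc} gives $\|\phi^1\|_x^2\le K_1\E(\phi)$, and \eqref{eq:dir} gives
\[
\tfrac\delta2\|\phi^2\|_x^2\le\E(\phi^2)\le2\E(\phi)+2\E(\phi^1)\le(2+2K_1)\E(\phi).
\]
Thus $\|\phi\|_x^2\le K\E(\phi)$ on this subspace. By the min-max principle, fewer than $n/m$ eigenvalues of $\E$ relative to $\|\cdot\|_x^2$ are below $1/K$. Let $\U$ be the span of their eigenvectors.
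\end{proof}

The second lemma is an application of the method of \cite{MSS}, in the form for principal submatrices used by Leake and Ravichandran \cite{LR}. We write $M_J$ for the principal submatrix of $M$ on $J$.

\begin{lemma}\label{lem:delete}
Let $M\succeq0$ be bounded on $\ell_2(S)$, where $S$ is a countable disjoint union of finite sets $S_k$ with coordinate projections $P_k$. Let $t,b>0$ and $p\in\N$. Suppose that $|S_k|>p$ and $\tr P_k(M+t)^{-1}\le b$ for all $k$. Then there is $J\subseteq S$ with $|S_k\setminus J|=p$ for all $k$ and
\[
M_J\succeq\Big(\frac p{2b}-t\Big)\Id.
\]
\end{lemma}

\begin{proof}
For $F\subseteq S$ we have $(M_F+t)^{-1}\preceq((M+t)^{-1})_F$, so the hypothesis passes to finite unions of blocks. By a diagonal argument we may assume that there are finitely many blocks $S_1,\dots,S_n$.

Say that $z$ is {\bf above the roots} of a real stable polynomial $q$ if $q>0$ on $z+[0,\infty)^n$. At such points the functions $\Phi_j=\partial_jq/q$ are nonnegative, and they are nonincreasing and convex in each variable \cite[Section 5]{MSS}. Differentiation and identification of variables preserve real stability, as long as the result is not zero.

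Suppose that $z$ is above the roots of $q$, that $\Phi_j(z)\le b$ for all $j$, and that $\partial_kq\not\equiv0$. We claim that the first two properties also hold for $\partial_kq$ at $z'=z-e_k/(2b)$.

For $y\ge z$, the roots $-r_i$ of $s\mapsto q(y+se_k)$ are real and negative, and $\sum1/r_i=\Phi_k(y)\le b$. So all $r_i\ge1/b$. It follows that $z'$ is above the roots of $q$ and that $\Phi_k(z')\le2b$. If $\Phi_k$ vanished at a point $y\ge z'$, monotonicity would force $\partial_kq\equiv0$. Thus $z'$ is above the roots of $\partial_kq$. Finally, by monotonicity and convexity,
\[
\frac{\partial_j\partial_kq}{\partial_kq}(z')=\Phi_j(z')+\frac{\partial_k\Phi_j(z')}{\Phi_k(z')}\le\Phi_j(z')+\frac{\partial_k\Phi_j(z')}{2b}\le\Phi_j(z).
\]
This proves the claim.

For $J\subseteq S$ put $q_J(z)=\det\big((M+\sum_kz_kP_k)_J\big)$. For a multi-index $\mu$ with $\mu_k<|J\cap S_k|$, put $\varrho_{J,\mu}(s)=(\partial^\mu q_J)(s\one)$. The claim applies to $q_S$ at $t\one$. Using it $p$ times in each variable shows that all roots of $\varrho_{S,p\one}$ are less than $t-p/(2b)$.

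If $\mu_k\ge1$, then
\[
\varrho_{J,\mu}=\sum_{i\in J\cap S_k}\varrho_{J\setminus\{i\},\,\mu-e_k}.
\]
The summands have the same degree and positive leading coefficients. Every convex combination of them is real rooted. Indeed, it arises from the real stable polynomial $\det(M_J+\diag(y))$ by applying an operator $\sum c_i\partial_{y_i}$ with $c_i\ge0$, followed by identifications of variables and differentiations. These operations preserve real stability. By the interlacing lemma of \cite{MSS}, the largest root of some summand is at most the largest root of the sum.

Repeating this $pn$ times, we arrive at a set $J$ with $|S_k\setminus J|=p$ for all $k$, such that all roots of $\varrho_{J,0}(s)=\det(M_J+s)$ are less than $t-p/(2b)$. This is the assertion.
\end{proof}

\end{document}
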